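\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\heading}[1]{\par\bigskip\noindent #1\par\nopagebreak\smallskip\noindent\ignorespaces}
\newcommand{\lin}{{\rm lin}}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}

\begin{document}

\centerline{\large Necessary and Sufficient Conditions for Noise-Induced Linearisation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent\underline{Abstract}

It is proved that strong noise linearises the mean response of a damped particle to any periodic waveform of zero mean, in every binding potential that is convex apart from a bounded ripple. The relative nonlinearity is at most of order $T^{-1/2}$ in the noise intensity $T$, and the exponent is optimal. The linearisation is uniform over all bounded signals if and only if the potential grows faster than linearly. An overdamped system reproduces the {\it shape} of the signal if and only if the potential grows faster than quadratically. An underdamped system does so if and only if, in addition, its potential becomes symmetric at high energies. These results settle the conjectures of Dykman et al.\ on the range of occurrence of the effect: one is confirmed and two are disproved.

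\heading{INTRODUCTION}
A nonlinear device distorts the signals that pass through it, and noise might be expected only to make matters worse. Yet noise also spreads the state of the device over a wide region, within which the details of the nonlinearity are averaged away. Engineers exploit this under the name of dither$^{1,2}$. Dykman et al.$^{3,4}$ proposed that it is a general property of dynamical systems, and called it {\it noise-induced linearisation}. In analogue experiments on an overdamped double well, they saw the averaged output approach the shape of a sinusoidal or sawtooth input as the noise was raised. In an underdamped oscillator they saw the second harmonic first grow and then die away.

Their general argument was qualitative, and it left the range of the effect open. They made three suggestions$^{3}$. The first was that every hardening potential restores the waveform, provided that the signal is slow compared with the natural frequency (if the system is underdamped) or the relaxation rate (if it is overdamped). The second was that hardening is probably necessary in underdamped systems. The third was that any binding potential might suffice in overdamped ones.

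Here these suggestions are replaced by exact criteria. They apply to one degree of freedom with white noise, for any inertia and damping, and to a class of potentials that includes every binding polynomial, however many wells it has. Within this class the second suggestion is correct. The first fails for underdamped systems. The third is true of the removal of nonlinearity, but false of the restoration of the waveform.

The paper is arranged as follows. The next section describes the physical picture and states the results. The third derives an estimate for the driven Fokker--Planck equation on which the proofs depend. Two sections then treat linearity of the response, first for a given signal and then for all signals at once. Two more treat dispersion, in overdamped and in underdamped systems, and the last draws conclusions.

\heading{PHYSICAL BASIS OF THE CONDITIONS FOR LINEARISATION}
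Several of the ingredients are known, and they should be distinguished from what is new. Harmonic generation and the limits of linear response theory have been studied for particular bistable models, numerically and in the adiabatic approximation$^{5,6}$. Heinsalu et al.$^{7}$ noted that quadratic growth is the borderline for the vanishing of the linear response at strong noise. A criterion for weak driving in terms of equilibrium fluctuations has been proposed by Naz\'e$^{8}$. Convergent response expansions for Langevin dynamics on a torus were obtained by Joubaud et al.$^{9}$ for periodic forces, and by Iacobucci et al.$^{10}$, with explicit dependence on the friction, for static ones. These theorems concern weak forces at fixed temperature. Linearisation concerns a fixed force at high temperature, where the relaxation time or the quality factor may diverge. To my knowledge neither a general proof of it nor criteria for its occurrence have been given.

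Consider the system
\begin{equation}\label{model}
m\ddot q+\gamma\dot q+U'(q)=h(t)+f(t),\qquad
\langle f(t)f(t')\rangle=2\gamma T\delta(t-t'),
\end{equation}
where $f$ is Gaussian with zero mean, and $m\ge0$ and $\gamma>0$ are fixed. We call it overdamped if $m=0$ and underdamped if $m>0$; the damping need not be small. The potential is {\it admissible} if
\[
U=U_c+U_b ,
\]
where both terms are smooth, $U_c$ is convex with $\min U_c=0$ and $U_c(\pm\infty)=\infty$, and $U_b$ and $U_b'$ are bounded. Every smooth potential that tends to infinity on both sides and is convex outside a bounded interval is of this form. Admissibility is assumed unless otherwise stated.

Let $q_\pm(E)$ be the outermost turning points at energy $E$, and let $\ell=q_+-q_-$ and $M=(q_++q_-)/2$ be the width and midpoint of the well. We call $U$
\begin{equation}\label{defs}
\begin{array}{lll}
\mbox{\it superlinear} & \mbox{if } U(q)/|q|\to\infty & \mbox{as } |q|\to\infty,\\
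\mbox{\it hardening} & \mbox{if } U(q)/q^2\to\infty & \mbox{as } |q|\to\infty,\\
\mbox{\it balanced} & \mbox{if } [M(2E)-M(E)]/\ell(E)\to0 & \mbox{as } E\to\infty.
\end{array}
\end{equation}

A {\it signal} is a real function $h=\sum_kh_ke^{ik\Omega t}$ of period $\tau=2\pi/\Omega$, with bounded variation over a period and with $|h|\le A$. The root mean square over a period is denoted by $\|\cdot\|_\tau$, and a tilde indicates that the time average has been subtracted. Let $\bar q$ and $\sigma^2$ be the equilibrium mean and variance of $q$. The output, and its approximation by linear response theory, are
\[
Y(t)=\langle q(t)\rangle-\bar q,\qquad
Y_\lin(t)=\sum_k\chi(k\Omega)h_ke^{ik\Omega t}.
\]
The average is taken in the periodic state. The static value of the susceptibility $\chi$ is $\chi_0=\sigma^2/T$.

The following picture motivates the results, although the proofs do not rely on it. A force is weak if the work that it does is small compared with $T$. In one period the particle diffuses a distance of order $T^{1/2}$ at most, so for a given signal the small parameter should be $T^{-1/2}$. A very slow signal acts across the whole thermal width $\sigma$, and is weak only if $A\sigma/T$ is small. To follow the waveform, the particle must also cross this width quickly, which requires $\chi_0\to0$. In an underdamped system, finally, the energy relaxes at a rate of order $\gamma/m$ however strong the noise may be. If the centre of an orbit depends on its energy, part of the response will always lag.

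The precise statements are these. All limits refer to $T\to\infty$.

\medskip\noindent
{\bf (I) A given signal.} {\it Let $h\ne0$ be a signal of zero mean. For all large $T$ there is a unique periodic state, and}
\begin{equation}\label{R1}
\|\widetilde Y-Y_\lin\|_\tau\le CT^{-1/2}\|Y_\lin\|_\tau ,
\end{equation}
{\it with $C$ independent of $T$. For every $m$ and $\gamma$ there are $U$ and $h$ for which the exponent cannot be improved.}

\medskip\noindent
{\bf (II) All signals at once.} {\it Fix $A>0$. If $U$ is superlinear then, for all large $T$, every signal with $|h|\le A$, of any period and mean, has a unique periodic state, and}
\begin{equation}\label{R2}
\sup_h\frac{\|Y-Y_\lin\|_\tau}{A\chi_0}\le
CA\left(\frac\sigma T+\frac{m}{\gamma^2\sigma}\right)\longrightarrow0 ,
\end{equation}
{\it with $C$ depending only on $U$. If $U$ is not superlinear, there is no $A>0$ for which the supremum tends to zero.}

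\medskip\noindent
{\bf (III) The waveform.} {\it The following are equivalent.}
\begin{itemize}
\item[(a)] {\it $\|Y/\chi_0-h\|_\tau\to0$ for every absolutely continuous signal.}
\item[(b)] {\it Some signal of zero mean with infinitely many harmonics is reproduced up to a gain $c_T$ and a delay $t_T$, in the sense that $\|\widetilde Y-c_Th(\cdot-t_T)\|_\tau=o(\|\widetilde Y\|_\tau)$.}
\item[(c)] {\it $U$ is hardening and, if $m>0$, also balanced.}
\end{itemize}
{\it Under condition (c), statement (a) extends to all signals, including those with jumps, if $m=0$, or if $U(q)/|q|^n$ has a finite positive limit as $|q|\to\infty$ for some $n>2$.}

\heading{RESPONSE OF A STRONGLY FLUCTUATING SYSTEM}
We take $T\ge1$. In this section the positive constants $c$ and $C$ depend only on $U$.

\medskip\noindent{\it The thermal scale.}
The right turning point of $U_c$ is concave in $E$ and the left one is convex. A bounded change of $E$ therefore moves them by $O(\ell/E)$, so in Eq.~(\ref{defs}), and from now on, $q_\pm$ may be taken to refer to $U_c$. Since $\ell$ is increasing and concave,
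\begin{equation}\label{conc}
\min(1,\E)\,\ell(T)\le\ell(\E T)\le\max(1,\E)\,\ell(T)\qquad(\E>0).
\end{equation}
Hence $U_c(q)/T\ge|q-q_0|/\ell(T)-1$, where $q_0$ minimises $U_c$. Also $U_c\le T$ on an interval of length $\ell(T)$. The equilibrium density is thus at most $C\ell(T)^{-1}e^{-|q-q_0|/\ell(T)}$, which gives $c\ell(T)\le\sigma\le C\ell(T)$. It follows that $\sigma\to\infty$, that $\sigma\le CT$, and that
\begin{equation}\label{growth}
U\mbox{ is superlinear}\iff\sigma/T\to0,\qquad
U\mbox{ is hardening}\iff\chi_0\to0 .
\end{equation}

Put $x=(q-\bar q)/\sigma$ and $V(x)=U(q)/T=V_c+V_b$. Then $x$ has zero mean, unit variance and a density bounded by $Ce^{-c|x|}$. Moreover $|V_b|\le C/T$ and $|V_b'|\le C\sigma/T\le C$. Let $\mu$ be the equilibrium distribution, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, the product being antilinear in its first argument. The operator $\Delta=-\partial_x^2+V'\partial_x$ is nonnegative and self-adjoint, with $C_c^\infty$ as a core. For $\varphi(x)$ in its domain,
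\begin{equation}\label{PB}
\|\varphi-(1,\varphi)\|\le C\|\varphi'\|,\qquad
\|\varphi''\|\le C(\|\Delta\varphi\|+\|\varphi'\|).
\end{equation}
To see this, note that the weights $e^{-V}$ and $e^{-V_c}$ agree within a constant factor. The first inequality then follows from Bobkov's bound$^{11}$ ${\rm Var}\,\varphi\le12\,{\rm Var}(x)\langle|\varphi'|^2\rangle$ for log-concave distributions on the line. The second follows from $V_c''\ge0$, $|V_b'|\le C$ and the identity
\[
\int|\varphi''-V_c'\varphi'|^2e^{-V_c}dx=\int(|\varphi''|^2+V_c''|\varphi'|^2)e^{-V_c}dx .
\]

\medskip\noindent{\it The Fokker--Planck equation.}
Writing the distribution as $(1+u)\mu$, we have
\begin{equation}\label{FP}
\partial_tu=Gu+\alpha h(t)\nabla^*(1+u),
\end{equation}
where the star denotes the adjoint in $L^2(\mu)$. For $m=0$,
\[
\nabla=\partial_x,\quad G=-g\nabla^*\nabla=-g\Delta,\quad
g=\frac1{\gamma\chi_0},\quad\alpha=\frac1{\gamma\sigma}.
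\]
For $m>0$ we put $p=\dot q\sqrt{m/T}$, so that $\mu\propto e^{-\E}$ with $\E=V+p^2/2$, and
\begin{gather*}
\nabla=\partial_p,\quad G=-\omega B-g\nabla^*\nabla,\quad B=p\partial_x-V'\partial_p,\\
g=\gamma/m,\quad\omega=(m\chi_0)^{-1/2},\quad\alpha=(mT)^{-1/2}.
\end{gather*}
For any smooth $V$, the closure of this $G$ from $C_c^\infty$ generates a contraction semigroup$^{12}$. Its adjoint is obtained by reversing $p$.

Define a relaxation time and a dimensionless signal strength by
\[
t_r=\frac m\gamma+\gamma\chi_0,\qquad
\varepsilon(\lambda)=\frac{A}{\sqrt T}\left[\frac{\sqrt m}{\gamma}
+\frac1{\sqrt{\chi_0^{-1}+\gamma|\lambda|}}\right].
\]
We shall show that $R(\lambda)=(i\lambda-G)^{-1}$ exists on functions of zero mean for every real $\lambda$, and that
\begin{gather}
\|R(\lambda)\|\le Ct_r,\qquad
\alpha A\|R(\lambda)\nabla^*\|\le C\varepsilon(\lambda),\qquad
g\|\nabla R(\lambda)\nabla^*\|\le1,\label{res}\\
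\sigma\alpha\,|(x,R(\lambda)\nabla^*s)|\le2\|s\|/(\gamma|\lambda|).\label{out}
\end{gather}
The essential point is that $\varepsilon(\lambda)=O(T^{-1/2})$ for $\lambda\ne0$, however long $t_r$ becomes.

For $m=0$, Eq.~(\ref{res}) follows from the spectral theorem, because $\Delta\ge c$ on functions of zero mean and $\sup_{z\ge c}\sqrt z/|i\lambda+gz|\le C(g^2+g|\lambda|)^{-1/2}$. The function $v=R(\lambda)\nabla^*s$ satisfies $i\lambda(x,v)=(1,s-g\nabla v)$, which gives Eq.~(\ref{out}).

For $m>0$ we use the test functions of Dolbeault, Mouhot and Schmeiser$^{13}$. Direct resolvent bounds$^{14}$ and a shift in the elliptic operator$^{15}$ have both been used in this context; here the shift is matched to the frequency. Let $v$ be in the domain of $G$, have zero mean, and satisfy $(i\lambda-G)v=\nabla^*s+b$. Put $S=\|\nabla v\|$, and let $\bar v(x)$ and $j(x)$ be the averages of $v$ and $pv$ over $p$. Expansion in Hermite polynomials gives $\|j\|\le\|v-\bar v\|\le S$. We take scalar products of the equation with $v$, $\varphi(x)$ and $p\varphi'(x)$. Since $B$ is antisymmetric and $B(p\varphi')=\nabla^*(p\varphi'')-\Delta\varphi$, we find
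\begin{gather}
gS^2={\rm Re}\,[(\nabla v,s)+(v,b)],\label{eA}\\
i\lambda(\varphi,\bar v)-\omega(\varphi',j)=(\varphi,b),\label{eB}\\
(i\lambda+g)(\varphi',j)+\omega(\Delta\varphi,\bar v)-\omega(p\varphi'',\nabla v)
=(\varphi',s)+(p\varphi',b).\label{eC}
\end{gather}
By approximation and Eq.~(\ref{PB}), the last equation holds throughout the domain of $\Delta$. Equation~(\ref{eB}) holds whenever $\varphi,\varphi'\in L^2(\mu)$.

Choose $\varphi=(r^2+\Delta)^{-1}\bar v$ with $r\ge1$, so that $\|\varphi'\|\le\|\bar v\|/r$ and $\|\varphi''\|\le C\|\bar v\|$. The function $\psi=\Delta(r^2+\Delta)^{-1}\varphi$ satisfies $(\psi,\bar v)=\|\varphi'\|^2$ and $\|\psi\|,\|\psi'\|\le\|\varphi'\|$. Using $\psi$ in Eq.~(\ref{eB}) gives $|\lambda|\,\|\varphi'\|\le\omega S+\|b\|$. Equation~(\ref{eC}) then yields
\begin{equation}\label{eD}
(\Delta\varphi,\bar v)\le S^2+\frac{S\|b\|}{\omega}
+\|\bar v\|\left[CS+\frac{gS+\|s\|+\|b\|}{\omega r}\right].
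\end{equation}
For $r=1$ the left side is at least $c\|\bar v\|^2$, and therefore
\begin{equation}\label{eE}
\|v\|\le C\left[(1+g/\omega)S+(\|s\|+\|b\|)/\omega\right].
\end{equation}

If $s=0$, then $gS^2\le\|b\|\,\|v\|$, and Eq.~(\ref{eE}) gives $\|v\|\le C(1/g+g/\omega^2)\|b\|=Ct_r\|b\|$. The adjoint obeys the same estimate, so $R(\lambda)$ exists and has the stated bound.

If $b=0$, then $S\le S_0\equiv\|s\|/g$, which is the third bound in Eq.~(\ref{res}). Equation~(\ref{eE}) gives $\|v\|\le C(1/g+1/\omega)\|s\|$, which is the second bound when $g|\lambda|\le\omega^2$. When $g|\lambda|>\omega^2$, take $r=\sqrt{g|\lambda|}/\omega$. Equation~(\ref{eB}) gives $r^2(\varphi,\bar v)\le\sqrt{g/|\lambda|}\,S_0\|\bar v\|$. Adding this to Eq.~(\ref{eD}), we obtain
\[
\|\bar v\|^2\le S_0^2+C\left(1+\sqrt{g/|\lambda|}\right)S_0\|\bar v\| .
\]
Thus $\|v\|\le C[1/g+(g|\lambda|)^{-1/2}]\|s\|$, as required. Equation~(\ref{out}) follows from Eq.~(\ref{eB}) with $\varphi=x$. The bounds extend by continuity to all $s\in L^2(\mu)$.

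\medskip\noindent{\it The periodic state.}
For periodic functions with values in $L^2(\mu)$, define an operator $\K$ through its Fourier components, $(\K u)_k=\alpha R(k\Omega)\nabla^*(hu)_k$. Equation~(\ref{FP}) becomes $u=\K(1+u)$. By Eq.~(\ref{res}) and Parseval's identity, $\|\K\|\le C\varepsilon(0)$. We shall solve the equation by the series
\begin{equation}\label{series}
u=\sum_{n\ge1}u^{(n)},\qquad u^{(n)}=\K^n1 .
\end{equation}

Whenever this series converges in $\|\cdot\|_\tau$, it gives the physical periodic state. First, $(1+u)\mu$ is propagated by the transition probabilities of Eq.~(\ref{model}). For $m=0$ this is the standard uniqueness of variational solutions, since $u$ and $\nabla u$ are square integrable. For $m>0$, integrable distributional solutions of the initial value problem are unique. Indeed, by mollification$^{16}$ the modulus of the difference of two solutions is a subsolution. Test it against a smooth cutoff $\zeta(\E/L)$. The generator applied to this cutoff is bounded uniformly in $L$ and vanishes for $\E<L$, so letting $L\to\infty$ shows that the difference remains zero.

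Next, the process does not explode, because $\E$ (or $x^2$ if $m=0$) is a Lyapunov function. By Girsanov's theorem its transition probabilities are equivalent to those of a free particle, and hence to Lebesgue measure. The positive and negative parts of an invariant measure of the period map are separately invariant, so one of them must vanish. Thus $(1+u)\mu$ is nonnegative and is the only periodic probability distribution. By Doob's theorem it attracts every initial distribution.

In this state
\begin{equation}\label{Ynl}
Y_\lin=\sigma(x,u^{(1)}),\qquad Y-Y_\lin=\sigma(x,\K u),\qquad
\chi(\lambda)=\sigma\alpha(x,R(\lambda)\nabla^*1).
\end{equation}
Let $\Phi(t)=(x,e^{tG}x)$ be the normalised correlation function, with one-sided Fourier transform $\widehat\Phi(\lambda)=(x,R(\lambda)x)$. Wei's theorem$^{17}$ states that a contraction semigroup on a Hilbert space has norm at most $\exp(\pi/2-t/\sup_\lambda\|R(\lambda)\|)$. Hence
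\begin{equation}\label{decay}
|\Phi(t)|\le\|e^{tG}x\|\le Ce^{-ct/t_r}.
\end{equation}
Since $\alpha\nabla^*1=-(\sigma/T)Gx$, weakly if $m=0$, we recover the fluctuation--dissipation relations
\begin{equation}\label{FDT}
\frac{\chi(\lambda)}{\chi_0}=1-i\lambda\widehat\Phi(\lambda),\qquad
u^{(1)}(t)=\frac\sigma T\left[h(t)x-\int_{-\infty}^te^{(t-t')G}x\,dh(t')\right].
\end{equation}

\heading{NOISE-INDUCED LINEARISATION OF A GIVEN SIGNAL}
We now prove (I). Constants may here depend also on $m$, $\gamma$ and the signal, but not on $T$. Since Eq.~(\ref{R1}) bounds a relative error, a lower bound on the linear response is needed. For each fixed $\lambda\ne0$,
\begin{equation}\label{two}
c_\lambda\min(1,\chi_0)\le|\chi(\lambda)|\le2/(\gamma|\lambda|).
\end{equation}
The upper bound is Eq.~(\ref{out}) with $s=1$. For the lower one, put $Z=\chi(\lambda)/\chi_0$. If $m=0$, Eq.~(\ref{FDT}) shows that $Z$ is an average of $z/(z+i\lambda)$ over $z\ge c/t_r$. The real part of this fraction and the modulus of its imaginary part, which has a fixed sign, add up to at least $z/(z+|\lambda|)$. Hence $|Z|\ge c_\lambda\min(1,1/\chi_0)$.

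If $m>0$, take $v=R(\lambda)\nabla^*1$. Equations~(\ref{eA}) and (\ref{eB}), with $\varphi=x$, give $gS^2\le|(p,v)|=|\lambda||Z|/\omega^2$. Now use Eq.~(\ref{eC}) with $\varphi=\Delta^{-1}x$, for which $(\varphi',1)=(x,x)=1$ and $\|\varphi'\|,\|\varphi''\|\le C$. It gives
\[
1\le|Z|+C(|\lambda|+g+\omega)S\le|Z|+C_\lambda(1+1/\omega)|Z|^{1/2}.
\]
Thus $|Z|\ge c_\lambda\min(1,\omega^2)$. Since $\chi_0\omega^2=1/m$, Eq.~(\ref{two}) follows.

To sum the series (\ref{series}) we use the fact that $h$ has zero mean. The time average of $hu$ then involves only $\tilde u$, so that
\[
\|\widetilde{\K u}\|_\tau\le C\varepsilon(\Omega)\|u\|_\tau,\qquad
\|(\K u)_0\|\le C\varepsilon(0)\|\tilde u\|_\tau .
\]
Put $\Lambda=1+4C\varepsilon(0)$, which is bounded because $\sigma\le CT$. In the norm $\|\tilde u\|_\tau+\|u_0\|/\Lambda$, the operator $\K$ is bounded by $C\Lambda\varepsilon(\Omega)+\frac14$. This is less than $\frac12$ for large $T$, since $\varepsilon(\Omega)\le CT^{-1/2}$. The series therefore converges, and $\|u\|_\tau\le2\Lambda\|u^{(1)}\|_\tau$.

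There are now two cases. If $\chi_0\ge1$, Eqs.~(\ref{out}) and (\ref{Ynl}) give
\[
\|\widetilde Y-Y_\lin\|_\tau\le\frac{2A}{\gamma\Omega}\|u\|_\tau\le C\varepsilon(\Omega).
\]
If $\chi_0\le1$, then $t_r\le C$. Equations~(\ref{decay}) and (\ref{FDT}), with the bounded variation of $h$, give $\|u^{(1)}\|_\tau\le C\sigma/T$, and hence
\[
\|\widetilde Y-Y_\lin\|_\tau\le C\sigma\varepsilon(\Omega)\|u\|_\tau\le C\chi_0\,\varepsilon(\Omega).
\]
Applying Eq.~(\ref{two}) to any one harmonic present in $h$ gives $\|Y_\lin\|_\tau\ge c\min(1,\chi_0)$. This proves Eq.~(\ref{R1}).

To show that the exponent is optimal, we estimate the error of the familiar adiabatic approximation$^{6}$ for $h=A\cos\Omega t$. Put $\xi=h\sigma/T$, so that $|\xi|\le\varepsilon(0)$. Define polynomials by $e^{\xi x}/\langle e^{\xi x}\rangle=\sum\xi^nP_n(x)$. Their norms are bounded uniformly in $T$, and $(x,P_n)=\kappa_{n+1}/n!$, where $\kappa_n$ are the cumulants of $x$. The relation $P_n'=P_{n-1}$ gives
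\[
G(\xi^nP_n)+\alpha h\nabla^*(\xi^{n-1}P_{n-1})=0 .
\]
The differences $d^{(n)}=u^{(n)}-\xi^nP_n$, with $d^{(0)}=0$, therefore obey
\[
(\partial_t-G)d^{(n)}=\alpha h\nabla^*d^{(n-1)}-P_n\,\partial_t\xi^n .
\]
By Eq.~(\ref{res}) and induction, $\|d^{(n)}\|_\tau\le C_n\varepsilon(0)^n\Omega t_r$. Now $u^{(n)}$ contains only the harmonics $n,n-2,\ldots$. For small $\varepsilon(0)$, the amplitude $a(n)$ of the $n$th harmonic of $Y$ thus satisfies
\begin{equation}\label{harm}
\left|\frac{a(n)}\sigma-\frac{|\kappa_{n+1}|}{2^{n-1}n!}\left(\frac{A\sigma}T\right)^n\right|
\le C_n\,\varepsilon(0)^n\left[\Omega t_r+\varepsilon(0)^2\right],
\end{equation}
where $C_n$ depends only on $n$ and $U$.

Take $U=q^2/2+e^{-q}$. The distribution of $q/\sqrt T$ tends, with all its moments, to a half-Gaussian. So $\chi_0$, $t_r$ and $\kappa_3$ have finite nonzero limits, while $A\sigma/T$ and $\varepsilon(0)$ are both of exact order $T^{-1/2}$. For any sufficiently small fixed $\Omega$, Eq.~(\ref{harm}) gives $a(2)\ge cT^{-1/2}$, whereas $Y_\lin$ is bounded. This completes the proof of (I).

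A short separate argument covers the very soft potentials with $U'(\pm\infty)=0$, which are not admissible. Given the state at time $t-1$, the coordinate $q(t)$ is a Gaussian variable of variance $cT$ plus a term bounded independently of $T$. The probability that $|q(t)|\le L$ is therefore at most $C(L+1)T^{-1/2}$, and $\langle U'(q)\rangle\to0$ uniformly in time. Averaging Eq.~(\ref{model}) gives $m\langle\ddot q\rangle+\gamma\langle\dot q\rangle=h+o(1)$. In any periodic state with finite means, the oscillating response then tends to that of a free particle. It is linear but dispersive, in agreement with (I) and (III).

\heading{LINEARISATION AND DELINEARISATION OF SLOW SIGNALS}
If $U$ is superlinear, $\varepsilon(0)=A[\sigma/T+\sqrt m/(\gamma\sqrt T)]$ tends to zero. The series (\ref{series}) then converges for all signals with $|h|\le A$ simultaneously, and
\[
\|Y-Y_\lin\|_\tau\le C\sigma\varepsilon(0)^2 .
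\]
Division by $A\chi_0$ gives Eq.~(\ref{R2}).

Otherwise, at least one of the slopes $F_\pm=\lim_{q\to\pm\infty}U(q)/|q|\in(0,\infty]$ is finite. Take a constant signal with $|h|<\min(A,F_+,F_-)$. The stationary density of $z=q/T$ is proportional to $\exp[hz-U(Tz)/T]$, which tends to a two-sided or one-sided exponential. By dominated convergence,
\begin{equation}\label{static}
\frac{\langle q\rangle}T\to Q(h)=\frac1{F_+-h}-\frac1{F_-+h},\qquad
\frac{\chi_0}T\to Q'(0)>0 .
\end{equation}
Thus $Y/\chi_0\to[Q(h)-Q(0)]/Q'(0)$. Because $Q'''>0$, this limit cannot equal $h$ on any interval, and (II) is proved.

Equation~(\ref{static}) reveals a kind of delinearisation that involves no resonance. Let $U$ be even and convex, equal to $q^2/2$ for $|q|\le1$, with a finite limiting slope $F>1$. Without noise its static response is exactly linear for $|h|<1$. With strong noise, $Y/\chi_0\to h/(1-h^2/F^2)$. Unlike the nonlinearity observed in Ref.~3, this one is not removed by raising the noise further.

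\heading{REMOVAL OF DISPERSION IN AN OVERDAMPED SYSTEM}
We turn to (III). A triangular wave shows that (a) implies (b). Suppose that (b) holds, for either type of system. By (I), the quantities $\|\widetilde Y\|_\tau$, $\|Y_\lin\|_\tau$ and $|c_T|\,\|h\|_\tau$ are asymptotically equal. Comparison of Fourier components gives $|\chi(k\Omega)|/|c_T|\to1$ whenever $h_k\ne0$. For any two harmonics $k,k'>0$ present in the signal, therefore,
\begin{equation}\label{flat}
|\chi(k\Omega)|/|\chi(k'\Omega)|\to1 .
\end{equation}
Fix $k'$. Equation~(\ref{two}) then gives $\limsup\min(1,\chi_0)\le C/k$, where $k$ can be arbitrarily large. Hence $\chi_0\to0$, and $U$ is hardening by Eq.~(\ref{growth}). Hardening is thus necessary with or without inertia.

Conversely, let $U$ be hardening. By (II), it is enough to prove (a) with $Y_\lin$ in place of $Y$. Equation~(\ref{FDT}) gives
\begin{equation}\label{conv}
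\frac{Y_\lin(t)}{\chi_0}-h(t)=-\int_{-\infty}^t\Phi(t-t')\,dh(t').
\end{equation}
By Young's inequality, the norm of the right side is at most
\begin{equation}\label{young}
C\sum_{n\ge0}\left(\int_{n\tau}^{(n+1)\tau}\Phi^2dt\right)^{1/2}.
\end{equation}
For $m=0$ we have $t_r=\gamma\chi_0\to0$, and by Eq.~(\ref{decay}) this bound is $O(t_r^{1/2})$. This proves (III) for overdamped systems, jumps included.

The double well $U=-q^2/2+q^4/4$ of Ref.~3, with $\gamma=1$ and $T=D$, is an example. The density of $q/(4D)^{1/4}$ tends to a multiple of $e^{-z^4}$, whose second and fourth moments are $\varrho=\Gamma(\frac34)/\Gamma(\frac14)$ and $\frac14$. For any fixed $A$ and $\Omega$, Eq.~(\ref{harm}) gives
\[
\frac{a(3)}{a(1)}\sim\frac1{12}\left(3\varrho-\frac1{4\varrho}\right)\frac{A^2}{D^{3/2}}
\approx0.0229\,\frac{A^2}{D^{3/2}}\qquad(D\to\infty).
\]
By contrast, a double well growing as $|q|^{3/2}$ is linearised uniformly but does not reproduce a sawtooth of any period in the strong noise limit. A binding potential is therefore not sufficient.

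\heading{RESIDUAL DISPERSION IN AN UNDERDAMPED SYSTEM}
Let $m>0$ and let $U$ be hardening. Now $\omega\to\infty$, but $t_r\to m/\gamma$ remains finite. The motion reduces to diffusion in energy, as in Kramers' theory$^{18}$. This is known to produce a zero-frequency spectral peak in an asymmetric well$^{19}$, whose weight is the overlap of the coordinate with the conserved quantities$^{20}$. We must justify the reduction when the scaled potential itself changes with $T$, and decide when the peak survives.

\medskip\noindent{\it Limiting potentials.}
The scaled turning points $[q_\pm(\E T)-\bar q]/\sigma$ are monotone, concave or convex, and locally bounded in $\E$. Every sequence $T\to\infty$ therefore has a subsequence along which they converge, for all $\E>0$, to functions $x_\pm(\E)$. By Eq.~(\ref{conc}), $x_+>x_-$. These are the turning points of a convex {\it limiting potential}
\[
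V_\infty(x)=\inf\{\E>0:x_-(\E)\le x\le x_+(\E)\},
\]
which may have hard walls. On the open interval $I=(x_-(\infty),x_+(\infty))$ we have $V_c\to V_\infty$, and outside its closure $V_c\to\infty$. By convexity, and because $V_b,V_b'\to0$, the convergence $V\to V_\infty$ is locally uniform on $I$, and $V'\to V'_\infty$ there almost everywhere and locally boundedly. The densities $\mu$ converge to a density $\mu_\infty$, with the bound $Ce^{-c|x|-p^2/2}$. In particular $x$ still has zero mean and unit variance.

The potential $U$ is balanced if and only if every $V_\infty$ is even. Indeed, if $U$ is balanced, $x_++x_-$ takes the same value at $\E$ and $2\E$. It has a limit as $\E\to0$, by monotonicity of $x_\pm$, and so it is constant. Thus $V_\infty$ is symmetric about a point, which must be the mean, zero. If $U$ is not balanced, choose a sequence with $|M(2T)-M(T)|\ge c\ell(T)$. Any resulting limit has different midpoints at $\E=1$ and $\E=2$.

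Let $X(\E)$ be the average of $x$ over an orbit in $V_\infty$, that is, its projection in $L^2(\mu_\infty)$ on to functions of $\E=V_\infty+p^2/2$. Put
\[
\theta=\|X\|^2\in[0,1].
\]
If $V_\infty$ is even then $\theta=0$. Conversely, if $\theta=0$ then $x$ is orthogonal to $e^{-(z-1)\E}$ for all $z\ge1$, so that
\[
0=\int xe^{-zV_\infty}dx=\frac z2\int_0^\infty e^{-z\E}(x_+^2-x_-^2)\,d\E .
\]
Uniqueness of the Laplace transform gives $x_+=-x_-$. Thus {\it $U$ is balanced exactly when $\theta=0$ for every limiting potential}.

\medskip\noindent{\it The limiting susceptibility.}
Fix $\lambda$ and a sequence along which $V\to V_\infty$, and let $y_T=R(\lambda)x$. By Eqs.~(\ref{res}) and (\ref{eA}), $\|y_T\|$ and $\|\nabla y_T\|$ are bounded. Along a subsequence, $y_T\sqrt\mu$ and $(\nabla y_T)\sqrt\mu$ converge weakly in $L^2(dx\,dp)$. On $I\times\mathbb R$ the limits have the form $y\sqrt{\mu_\infty}$ and $(\nabla y)\sqrt{\mu_\infty}$. Since $x\sqrt\mu$ converges strongly, $\widehat\Phi(\lambda)\to(x,y)$, where products involving limiting objects refer to $\mu_\infty$. For $\psi\in C_c^\infty$ we have
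\begin{equation}\label{weak}
i\lambda(\psi,y_T)-\omega(B\psi,y_T)+g(\nabla\psi,\nabla y_T)=(\psi,x).
\end{equation}

Divide by $\omega$ and pass to the limit. This gives $(B_\infty\psi,y)=0$ for $\psi$ supported in $I\times\mathbb R$, and by approximation for Lipschitz $\psi$ of compact support there. In each half plane $\pm p>0$ we may use coordinates $(x,\E)$, in which $B_\infty=p\partial_x$ and $d\mu_\infty\propto e^{-\E}dx\,d\E/|p|$. Hence $y$ is independent of $x$ at fixed $\E$ in each half plane, because $\{x\in I:V_\infty<\E\}$ is an interval. The part of $y$ even in $p$ is therefore a function $W(\E)$.

Next take $\psi=\beta(V+p^2/2)$ in Eq.~(\ref{weak}), with $\beta\in C_c^\infty(\mathbb R)$. The term containing $\omega$ vanishes identically, and in the limit
\begin{equation}\label{energy}
i\lambda(\beta,W)+g(\nabla\beta,\nabla W)=(\beta,X).
\end{equation}
Such $\beta$ are dense among the functions of $\E$ for which $\|\beta\|+\|\nabla\beta\|$ is finite. To see this, truncate the values of a given function, make it constant near $\E=0$, cut it off at large $\E$, and mollify. Let $N$ be the self-adjoint operator on functions of $\E$ defined by the closed form $g\|\nabla\beta\|^2$. Equation~(\ref{energy}) says that $(i\lambda+N)W=X$, which determines $W$ uniquely for $\lambda\ne0$.

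Only constants are annihilated by $N$, and $X$ has zero mean. The spectral measure $\nu$ of $X$ is therefore carried by $(0,\infty)$, and it has mass $\theta$. By Eq.~(\ref{FDT}),
\begin{equation}\label{limit}
\frac{\chi(\lambda)}{\chi_0}\longrightarrow1-\theta+\int_0^\infty\frac{z}{z+i\lambda}\,d\nu(z).
\end{equation}

If $\theta>0$, the real part of this limit exceeds $1-\theta$ at every finite frequency, while the limit tends to $1-\theta$ as $\lambda\to\infty$. Equation~(\ref{flat}) then fails for fixed $k'$ and large $k$. So (b) implies that $U$ is balanced.

If $U$ is balanced, every sequence has a subsequence with $X=0$, and so $\widehat\Phi(\lambda)\to0$ for each $\lambda\ne0$. By Eq.~(\ref{decay}), the right side of Eq.~(\ref{conv}) defines a map from $\dot h\in L^1(0,\tau)$ to $L^\infty$ that is bounded uniformly in $T$. It tends to zero on each harmonic. By the density of trigonometric polynomials it does so for every absolutely continuous $h$. Hence (c) implies (a).

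\medskip\noindent{\it Signals with jumps.}
A jump excites ringing at frequencies of order $\omega$, and we must show that this dephases. If $U(q)/|q|^n$ has a finite positive limit, with $n>2$, then $V_\infty\propto|x|^n$. Repeat the argument above with a frequency $\lambda_T$ such that $\lambda_T/\omega\to\lambda_*\in[-\infty,\infty]$; the bounds on $y_T$ are uniform in frequency. Divide Eq.~(\ref{weak}) by $\max(\omega,|\lambda_T|)$.

If $\lambda_*$ is infinite, we obtain $y=0$. If $\lambda_*=0$, the even part of $y$ is again a function of $\E$, and $(x,y)=0$. Otherwise $(i\lambda_*+B_\infty)y=0$, so $y$ vanishes except on orbits for which $\lambda_*$ is a multiple of the orbital frequency. These form a null set, since that frequency is proportional to $\E^{1/2-1/n}$. In every case $(x,y)=0$, and hence $\sup_\lambda|\widehat\Phi(\lambda)|\to0$.

Now ${\rm Re}\,\widehat\Phi\ge0$, and its integral is $\pi\Phi(0)=\pi$. Plancherel's theorem gives
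\[
\int_0^\infty\Phi^2dt=\frac1\pi\int({\rm Re}\,\widehat\Phi)^2d\lambda\le\sup_\lambda|\widehat\Phi|\to0 .
\]
With Eq.~(\ref{decay}), this shows that the bound (\ref{young}) tends to zero. The proof of (III) is complete.

\medskip\noindent{\it Two examples.}
The oscillator of Ref.~3 has a quartic polynomial potential. Despite its cubic term it is balanced, and at strong noise it reproduces every signal, the sawtooth included.

The potential $U=q^4+e^q$ is analytic, convex and hardening, but not balanced. The variable $z=-q/T^{1/4}$ has a limiting density proportional to $e^{-z^4}$ on $z>0$, so that $\langle z^2\rangle/\langle z\rangle^2=\Gamma(\frac14)\Gamma(\frac34)/\pi=\sqrt2$. Its orbit average is proportional to $\E^{1/4}$, and $\E$ has a density proportional to $\E^{-1/4}e^{-\E}$. The corresponding ratio for the orbit average is therefore $\Gamma(\frac54)\Gamma(\frac34)=\pi\sqrt2/4$, and
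\[
\theta=\frac{\pi\sqrt2/4-1}{\sqrt2-1}\approx0.267 .
\]
By Eq.~(\ref{limit}), the limiting gain falls by about 27\% from low to high frequencies. Since $N$ is proportional to $g$, the limit depends on frequency only through $m\lambda/\gamma$. For weak damping the fall thus occurs far below the natural frequency of small oscillations, in the range where hardening had been expected to remove dispersion$^{3}$.

\heading{CONCLUSION}
Noise-induced linearisation consists of three effects with different ranges of occurrence. A given signal of zero mean is linearised in every admissible potential, with a relative error of at most order $T^{-1/2}$. Linearisation of all bounded signals at once occurs exactly when the potential is superlinear; with linear growth, noise can instead make the static response permanently nonlinear. Restoration of the waveform occurs exactly when the potential is hardening and, if there is inertia, balanced.

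These results concern the ensemble average at strong noise. They do not describe the resonant delinearisation found at intermediate intensities$^{3}$, or the amount of averaging needed to recover the signal. For underdamped systems, the reproduction of jumps has been proved only for power-law growth, and an exact criterion covering nearly isochronous wells remains to be found. Coloured noise, potentials with barriers of unbounded height, and systems with several degrees of freedom also remain open.

\heading{REFERENCES}
\begin{itemize}
\item[1.] Zames, G., and Shneydor, N.A. ``Dither in Nonlinear Systems.'' {\it IEEE Trans. Automat. Control} {\bf 21} (1976): 660.

\item[2.] Gammaitoni, L. ``Stochastic Resonance and the Dithering Effect in Threshold Physical Systems.'' {\it Phys. Rev. E} {\bf 52} (1995): 4691.

\item[3.] Dykman, M.I., Luchinsky, D.G., Mannella, R., McClintock, P.V.E., Short, H.E., Stein, N.D., and Stocks, N.G. ``Noise-Induced Linearisation and Delinearisation.'' arXiv:chao-dyn/9312005 (1993).

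\item[4.] Dykman, M.I., et al. ``Noise-Induced Linearisation.'' {\it Phys. Lett. A} {\bf 193} (1994): 61.

\item[5.] Jung, P., and Talkner, P. ``Suppression of Higher Harmonics at Noise Induced Resonances.'' {\it Phys. Rev. E} {\bf 51} (1995): 2640.

\item[6.] Casado-Pascual, J., G\'omez-Ord\'o\~nez, J., Morillo, M., and H\"anggi, P. ``Rocking Bistable Systems: Use and Abuse of Linear Response Theory.'' arXiv:cond-mat/0202258 (2002).

\item[7.] Heinsalu, E., Patriarca, M., and Marchesoni, F. ``Stochastic Resonance in Bistable Confining Potentials. On the Role of Confinement.'' arXiv:0901.2523 (2009).

\item[8.] Naz\'e, P. ``A Self-Consistent Criterion for the Range of Validity of Weakly Driven Processes.'' arXiv:2602.14700 (2026).

\item[9.] Joubaud, R., Pavliotis, G.A., and Stoltz, G. ``Langevin Dynamics with Space-Time Periodic Nonequilibrium Forcing.'' arXiv:1403.1883 (2014).

\item[10.] Iacobucci, A., Olla, S., and Stoltz, G. ``Convergence Rates for Nonequilibrium Langevin Dynamics.'' arXiv:1702.03685 (2017).

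\item[11.] Bobkov, S.G. ``Isoperimetric and Analytic Inequalities for Log-Concave Probability Measures.'' {\it Ann. Probab.} {\bf 27} (1999): 1903.

\item[12.] Helffer, B., and Nier, F. {\it Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, chapter 5. Berlin: Springer, 2005.

\item[13.] Dolbeault, J., Mouhot, C., and Schmeiser, C. ``Hypocoercivity for Linear Kinetic Equations Conserving Mass.'' {\it Trans. Amer. Math. Soc.} {\bf 367} (2015): 3807.

\item[14.] Bernard, E., Fathi, M., Levitt, A., and Stoltz, G. ``Hypocoercivity with Schur Complements.'' arXiv:2003.00726 (2020).

\item[15.] Fan, Z., Li, B., and Lu, J. ``Sharp Hypocoercive Convergence Estimates for Underdamped Langevin Dynamics via the Modified $L^2$ Method.'' arXiv:2604.10068 (2026).

\item[16.] DiPerna, R.J., and Lions, P.-L. ``Ordinary Differential Equations, Transport Theory and Sobolev Spaces.'' {\it Invent. Math.} {\bf 98} (1989): 511.

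\item[17.] Wei, D. ``Diffusion and Mixing in Fluid Flow via the Resolvent Estimate.'' {\it Sci. China Math.} {\bf 64} (2021): 507.

\item[18.] Kramers, H.A. ``Brownian Motion in a Field of Force and the Diffusion Model of Chemical Reactions.'' {\it Physica} {\bf 7} (1940): 284.

\item[19.] Dykman, M.I., Mannella, R., McClintock, P.V.E., Soskin, S.M., and Stocks, N.G. ``Zero-Frequency Spectral Peaks of Underdamped Nonlinear Oscillators with Asymmetric Potentials.'' {\it Phys. Rev. A} {\bf 43} (1991): 1701.

\item[20.] Mazur, P. ``Non-Ergodicity of Phase Functions in Certain Systems.'' {\it Physica} {\bf 43} (1969): 533.
\end{itemize}

\end{document}
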